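# Deforming Maps for Covariant Creation & Annihilation Operators beyond the Triangular Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore used a Drinfel'd twist to realize, inside an ordinary Weyl or Clifford algebra, the quadratic commutation relations that are covariant under a triangular deformation of $U\mathfrak g$. We give a single formula that realizes *every* flat system of quadratic commutation relations, together with the action of any Hopf deformation $U_h\mathfrak g$ under which it is covariant. The formula requires no twist, no universal $R$-matrix and no braid relation, and it respects $*$-structures. We then find all such systems when $U_h\mathfrak g$ is a non-triangular semisimple quantum group and the creators span an irreducible representation. They exist only for a short list of representations, and for each of these there are exactly two.

## I. Introduction

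A quantum group can serve as a symmetry of a system of creators and annihilators once their commutation relations are suitably deformed. The deformed generators can often be written as functions of ordinary ones. In the one-dimensional model $\tilde A\tilde A^+=1+q^2\tilde A^+\tilde A$, $q=e^h$, one may take
$$A^+=\sqrt{(n)_{q^2}/n}\;a^+,\qquad A=a\,\sqrt{(n)_{q^2}/n},\qquad n=a^+a,\quad (n)_z=\frac{z^n-1}{z-1}.\tag{1.1}$$
An isomorphism $f:\mathcal A_h\to\mathcal A[[h]]$ of this kind, equal to the identity at $h=0$, is called a *deforming map* [1].

We consider deformations $\mathcal A_h$ of a Weyl or Clifford algebra $\mathcal A$ whose quantum commutation relations (QCR) are:

1. quadratic, as in the model;
2. flat, so that no relation of higher degree follows from them;
3. covariant under a deformation $U_h\mathfrak g$ of $U\mathfrak g$, the creators spanning a given representation $V$.

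Cohomology shows that deforming maps exist and are unique up to inner automorphisms [2], but it does not write them down. The main theorem of Fiore [3] does so when $U_h\mathfrak g$ is triangular, $V$ is arbitrary, and the QCR are those defined by the $R$-matrix. The same paper treats the defining representation of $U_hsl(2)$. Its sequel [4] uses the Knizhnik–Zamolodchikov associator to treat the defining representations of $sl(N)$ and $so(N)$. These constructions start from a twist, and beyond the triangular case they proceed one representation at a time.

In this work we remove these hypotheses. Theorem 1 gives, for all QCR with properties 1 and 2, the deforming map
$$f(X)=\Gamma(1)^{-1/2}\,\Gamma(X)\,\Gamma(1)^{-1/2},\tag{1.2}$$
where $\Gamma(X)$ is an explicit normally ordered series in the coefficients of the QCR. Under property 3 the same formula maps $U_h\mathfrak g$ into $\mathcal A[[h]]$ and realizes its action. The Lie algebra, its Hopf deformation and the finite-dimensional representation are arbitrary. Formula (1.1) and the triangular theorem of [3] are recovered as special cases.

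The triangular theorem also says that covariant QCR *exist* for every $V$. Theorem 2 determines what remains of this for a non-triangular quantum group and irreducible $V$, without any Ansatz for the relations. The algebras that survive are not new [5–10]; what we prove is that there are no others. The closest classification is Zwicknagl's [11], of the simple modules with a flat braided symmetric algebra. It concerns the creators alone, with prescribed relations, and we do not use it. Other covariant relations among creators do occur, for instance in the adjoint representation of $sl(N)$ [12]. For the defining representation of $sl(N)$, Matassa [13] classified Clifford deformations of a given quadratic algebra.

Several ingredients are borrowed. The consistency conditions in Theorem 1 go back to Wess and Zumino [6], and the Fock module of a general Wick algebra to [14]. Comparing Fock spaces through Gram matrices appears in [15], and the two factors $\Gamma(1)^{-1/2}$ are Löwdin's symmetric orthogonalization. The additional point needed here is that each order in $h$ of the resulting operators is a *polynomial* in the undeformed generators.

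We prove this polynomiality in Section III, after fixing notation in Section II. Sections IV and V contain the two theorems, and Section VI deals with $*$-structures and numerical values of $h$. For reducible $V$, Theorem 1 applies in full, but we settle the existence question only when the number of particles of each species is conserved.

## II. Preliminaries and notation

### II.1 Classical creators and annihilators

Let $V$ be a finite-dimensional complex vector space with basis $e_i$ and dual basis $e^i$. Put $\epsilon=1$ in the Weyl case and $\epsilon=-1$ in the Clifford case. Let $P$ be the flip of $V\otimes V$, and set
$$\Pi=\tfrac12(1-\epsilon P),\qquad \Lambda_\epsilon=\operatorname{im}\Pi .$$
Let $\Sigma_n$ be the projector onto the symmetric ($\epsilon=1$) or antisymmetric ($\epsilon=-1$) tensors $\mathcal H_n\subset V^{\otimes n}$. The algebra $\mathcal A$ acts faithfully on $\mathcal H=\bigoplus_n\mathcal H_n$ by
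$$a_i^+\psi=\Sigma_{n+1}(e_i\otimes\psi),\qquad a^i\psi=n\,\langle e^i|\psi ,$$
where $\langle e^i|$ contracts the first factor. A representation $\rho$ of $\mathfrak g$ on $V$ gives the Jordan–Schwinger map $\sigma:U\mathfrak g\to\mathcal A$, with $\sigma(x)=\rho(x)^i_ja_i^+a^j$ for $x\in\mathfrak g$.

In the Clifford case $\mathcal A=\operatorname{End}\mathcal H$. In the Weyl case an operator $O$ of degree $d$ on $\mathcal H$ lies in $\mathcal A$ if and only if its normal symbol
$$e^{-\langle\bar z,z\rangle}\sum_n\frac1{n!}\langle\bar z^{\otimes(n+d)},O\,z^{\otimes n}\rangle,\qquad z\in V,\ \bar z\in V^*,\tag{2.1}$$
is a polynomial. One then recovers $O$ by substituting $\bar z\to a^+$, $z\to a$ in normal order.

### II.2 Quadratic commutation relations

From now on scalars are extended to $\mathbb C[[h]]$, and algebras and tensor products are $h$-adically completed. A system of QCR is
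$$\tilde A^i\tilde A_j^+=\delta^i_j+T^{ik}_{jl}\,\tilde A_k^+\tilde A^l,\tag{2.2}$$
$$k^{mn}\tilde A_m^+\tilde A_n^+=0\quad(k\in K),\qquad k'_{mn}\tilde A^n\tilde A^m=0\quad(k'\in K').\tag{2.3}$$
Here $T=\epsilon PR$ with $R=1+h\tau+O(h^2)\in\operatorname{End}(V\otimes V)$. The submodules $K\subset V\otimes V$ and $K'\subset V^*\otimes V^*$ are direct summands that reduce modulo $h$ to the images of $\Pi$ and of its transpose. The algebra $\mathcal A_h$ so defined has $\mathcal A_h/h\mathcal A_h=\mathcal A$. The QCR are *flat* if $\mathcal A_h$ has no $h$-torsion.

Let $U_h\mathfrak g$ be any Hopf algebra deformation of $U\mathfrak g$, acting on $V$ through a deformation $\tilde\rho$ of $\rho$. Flat QCR are *covariant* if
$$x\triangleright\tilde A_i^+=\tilde\rho(x)^j_i\tilde A_j^+,\qquad x\triangleright\tilde A^i=\tilde\rho(S_hx)^i_j\tilde A^j$$
makes $\mathcal A_h$ a module algebra. Evaluation $V^*\otimes V\to\mathbb C$ and coevaluation $\mathbb C\to V\otimes V^*$ are module maps. Hence (2.2) is covariant exactly when $T$ commutes with $\Delta_h(U_h\mathfrak g)$. We shall see that $T$ determines $K$ and $K'$ as kernels, so this is the only condition.

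The relation (2.2) alone defines a Wick algebra, in which the normally ordered words form a basis [14]. Write $T_k$ for $T$ acting on the factors $k,k+1$. The Wick algebra acts on $\mathcal T=\bigoplus_n V^{\otimes n}$ by
$$\tilde A_i^+\psi=e_i\otimes\psi,\qquad \tilde A^i\psi=\langle e^i|D_n\psi,\qquad D_n=1+T_1+T_1T_2+\dots+T_1\cdots T_{n-1}.$$
Define $M_0=1$ and $M_n=(1\otimes M_{n-1})D_n$. Then
$$(M_n)^{i_1\dots i_n}_{j_1\dots j_n}=\langle0|\tilde A^{i_n}\cdots\tilde A^{i_1}\tilde A^+_{j_1}\cdots\tilde A^+_{j_n}|0\rangle .\tag{2.4}$$
The algebra $U_h\mathfrak g$ acts on $V^{\otimes n}$ through the iterated coproduct $\Delta_h^{(n)}$ with $n$ factors.

### II.3 Twists

We say that $U_h\mathfrak g$ *has a twist* if it can be identified with $U\mathfrak g[[h]]$ in such a way that $\Delta_h=\mathcal F\Delta\mathcal F^{-1}$, where $\mathcal F=1+O(h)$ is counital. We then take $\tilde\rho=\rho$. No cocycle condition is implied. The elements
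$$\mathcal F_{[0]}=\mathcal F_{[1]}=1,\qquad \mathcal F_{[n+1]}=(1\otimes\mathcal F_{[n]})\,(\mathrm{id}\otimes\Delta^{(n)})(\mathcal F)\tag{2.5}$$
conjugate $\Delta^{(n)}$ into $\Delta_h^{(n)}$. Twists are used only in Proposition 2 and in Section V.

## III. Quantum covariant creators and annihilators

Let $\iota:\mathcal H\to\mathcal T$ be the inclusion, and let $E:\mathcal T\to\mathcal H$ equal $\frac1{n!}\Sigma_nM_n$ on $V^{\otimes n}$. For $X=1,\tilde A_i^+,\tilde A^i$, or $X\in U_h\mathfrak g$, define
$$\Gamma(X)=E\,X\,\iota,\qquad\Gamma=\Gamma(1).\tag{3.1}$$
In the Weyl case the normal symbol of $\Gamma(X)$ is
$$e^{-\langle\bar z,z\rangle}\,\langle0|e^{\bar z_i\tilde A^i}\,X\,e^{z^j\tilde A_j^+}|0\rangle .$$

Call a sequence $X_n\in\operatorname{End}(V^{\otimes n})$ *local* if
$$X_n=\sum_{S\subset\{1,\dots,n\}}(C_{|S|})_S,\qquad C_s\to0\ \ h\text{-adically}.\tag{3.2}$$
Here $C_s\in\operatorname{End}(V^{\otimes s})$ is independent of $n$, and $(C_s)_S$ acts on the factors in $S$, taken in increasing order.

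**Lemma 1.**

(a) *Products of local sequences are local.*

(b) *There is a local sequence $W_n$ with $\frac1{n!}\Sigma_nM_n=\Sigma_nW_n$.*

(c) *The sequences $\Delta_h^{(n)}(x)$, $x\in U_h\mathfrak g$, are local. So is $\mathcal F_{[n]}$ when there is a twist.*

*Proof.* (a) The term of the product attached to $S$ is the sum of $(C_{|S_1|})_{S_1}(C'_{|S_2|})_{S_2}$ over $S_1\cup S_2=S$. One of the two sets has at least $|S|/2$ elements.

(b) The operator $T_1\cdots T_{j-1}$ equals $R_{1j}R_{2j}\cdots R_{j-1,j}$, multiplied on the left by the signed permutation that moves factor $j$ to the front. Expanding $M_n$ therefore gives one term for each linear order $\prec$ on $\{1,\dots,n\}$, namely the order in which the factors are moved. This term is a signed permutation, which $\Sigma_n$ absorbs, times the product $R_\prec$ of all $R_{ij}$ with $i<j$ and $j\prec i$. In $R_\prec$ the factors with $\prec$-earlier $j$ stand further to the right, and for fixed $j$ the index $i$ increases from left to right. Put
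$$W_n=\frac1{n!}\sum_\prec R_\prec .\tag{3.3}$$

Write each factor as $1+(R_{ij}-1)$ and expand. Collect the terms whose factors $R_{ij}-1$ involve exactly the indices in $S$. Their sum is $O(h^{|S|/2})$, and it depends only on the restrictions of $<$ and $\prec$ to $S$. Every order on $S$ is induced by the same number of orders $\prec$. Averaging gives (3.2).

(c) Put $\delta_s=(\mathrm{id}-\varepsilon)^{\otimes s}\Delta_h^{(s)}$. The counit axiom gives $\Delta_h^{(n)}(x)=\sum_S\delta_{|S|}(x)_S$. In $U\mathfrak g$ every element is killed by $\delta_s$ for large $s$.

Suppose that for every $x$ we have $\delta_s(x)=O(h^k)$ for large $s$. Given $x$, choose $m\ge1$ with $\delta_m(x)=O(h)$. Modulo $h^{k+1}$, $\delta_m(x)$ is $h$ times a finite sum of pure tensors. Hence
$$\delta_{s+m-1}(x)=(\delta_s\otimes\mathrm{id})\delta_m(x)=O(h^{k+1})$$
for large $s$. By induction $\delta_s(x)\to0$.

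Finally, $\mathcal F_{[n]}$ is an ordered product over $i$ of the factors
$$1+\sum_{\emptyset\ne S\subset\{i+1,\dots,n\}}\big((\mathrm{id}\otimes\delta_{|S|})\mathcal F\big)_{\{i\}\cup S},$$
with $\delta_s$ now undeformed. The summands are $O(h)$ and tend to zero with $|S|$. Modulo $h^k$, the expanded product thus contains only terms with fewer than $k$ summands, each of bounded support. Grouping the terms by their total support gives (3.2). $\square$

**Proposition 1.** *For every $T$, the operators $\Gamma$, $\Gamma(\tilde A_i^+)$, $\Gamma(\tilde A^i)$, $\Gamma(x)$ belong to $\mathcal A[[h]]$. Modulo $h$ they equal $1$, $a_i^+$, $a^i$, $\sigma(x)$.*

*Proof.* The second assertion follows from $M_n\equiv n!\,\Sigma_n$ modulo $h$. The first needs proof only in the Weyl case.

For a local sequence (3.2), the operator $\bigoplus_n\Sigma_nX_n$ on $\mathcal H$ has symbol
$$e^{-\langle\bar z,z\rangle}\sum_{n,s}\frac1{n!}\binom ns\langle\bar z,z\rangle^{n-s}\langle\bar z^{\otimes s},C_sz^{\otimes s}\rangle=\sum_s\frac1{s!}\langle\bar z^{\otimes s},C_sz^{\otimes s}\rangle .\tag{3.4}$$
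This is a polynomial at each order in $h$. By Lemma 1 it covers $\Gamma$ and $\Gamma(x)$.

Now let $C_s$ be the coefficients of $W_n$. Separating the sets $S$ that contain the first factor from the others, we find that $\Gamma(\tilde A_i^+)$ has symbol
$$\sum_s\frac1{s!}\Big(\bar z_i\,\langle\bar z^{\otimes s},C_sz^{\otimes s}\rangle+\langle\bar z^{\otimes(s+1)},C_{s+1}(e_i\otimes z^{\otimes s})\rangle\Big).\tag{3.5}$$

The anti-isomorphism $\tilde A^i\leftrightarrow\tilde A_i^+$ turns (2.2) into the same relation with $T$ transposed, and it preserves vacuum expectation values. So the symbol of $\Gamma(\tilde A^i)$ is (3.5) for the transposed matrix, with $z$ and $\bar z$ exchanged. $\square$

We may therefore define, in $\mathcal A[[h]]$,
$$A_i^+=\Gamma^{-1/2}\Gamma(\tilde A_i^+)\Gamma^{-1/2},\qquad A^i=\Gamma^{-1/2}\Gamma(\tilde A^i)\Gamma^{-1/2},\qquad\sigma_h(x)=\Gamma^{-1/2}\Gamma(x)\Gamma^{-1/2},\tag{3.6}$$
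where $\Gamma^{-1/2}$ is the binomial series.

*Remark 1.* By (3.3)–(3.5), each order in $h$ is a finite expression in the entries of $T$. In the Weyl case
$$A_i^+=a_i^++\tfrac h8\,(3\tau^{kl}_{im}-\tau^{kl}_{mi})\,a_k^+a_l^+a^m+O(h^2).$$
In one dimension $\Gamma=(n)_{q^2}!/n!$ and $\Gamma(\tilde A^+)=\Gamma a^+$, so (3.6) is exactly (1.1).

## IV. Quantum commutation relations: the general case

Put $Y=T_1T_2T_1-T_2T_1T_2$. The braid relation is $Y=0$; we do not assume it.

**Theorem 1.** *For a system of QCR (2.2), (2.3) the following are equivalent.*

(a) *The QCR are flat.*

(b) *$K$ and $K'$ are the right and left kernels of $1+T$, and*
$$Y(K\otimes V)=0,\qquad(K'\otimes V^*)\,Y=0 .\tag{4.1}$$

(c) *The elements $A_i^+,A^i$ of (3.6) satisfy the QCR.*

*In this case $\tilde A_i^+\mapsto A_i^+$, $\tilde A^i\mapsto A^i$ defines a deforming map $f:\mathcal A_h\to\mathcal A[[h]]$. If the QCR are covariant under a Hopf deformation $U_h\mathfrak g$, then $\sigma_h:U_h\mathfrak g\to\mathcal A[[h]]$ is an algebra homomorphism deforming $\sigma$, and*
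$$f(x\triangleright X)=\sigma_h(x_{(1)})\,f(X)\,\sigma_h(S_hx_{(2)}),\qquad \Delta_hx=x_{(1)}\otimes x_{(2)} .\tag{4.2}$$

*Proof.* Denote the left sides of (2.3) by $k(\tilde A^+)$ and $k'(\tilde A)$. Relation (2.2) alone gives
$$\tilde A^i\,k(\tilde A^+)=[(1+T)k]^{im}\tilde A_m^++[T_1T_2(k\otimes e_l)]^{imn}\tilde A_m^+\tilde A_n^+\tilde A^l,\tag{4.3}$$
$$k'(\tilde A)\,\tilde A_i^+=[k'(1+T)]_{im}\tilde A^m+[(k'\otimes e^l)T_2T_1]_{imn}\tilde A_l^+\tilde A^n\tilde A^m.\tag{4.4}$$

We have $V\otimes V=K\oplus\mathcal H_2$, and $1+T$ is injective on $\mathcal H_2$. So $(1+T)K=0$ already implies $K=\ker(1+T)$. In that case $Y=-(1+T_2)T_1T_2$ on $K\otimes V$. Together with the transposed statements, this shows that (b) is equivalent to
$$\begin{aligned}(1+T)K&=0,& T_1T_2(K\otimes V)&\subset V\otimes K,\\ K'(1+T)&=0,&(K'\otimes V^*)T_2T_1&\subset V^*\otimes K'.\end{aligned}\tag{4.5}$$

(a) $\Rightarrow$ (b). In $\mathcal A_h$ the left side of (4.3) vanishes for $k\in K$. Let $s$ run through a basis of $\mathcal H_2$. The elements $\tilde A_m^+$ and $s(\tilde A^+)\tilde A^l$ are independent modulo $h$, hence independent over $\mathbb C[[h]]$ by flatness. This gives the first line of (4.5). Equation (4.4) gives the second in the same way.

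(b) $\Rightarrow$ (c). Let $I\subset\mathcal T$ be the two-sided ideal generated by $K$. By (4.3), (4.5) and (2.2), the annihilators preserve $I$. By (4.4) and (4.5), the operators $k'(\tilde A)$, $k'\in K'$, can be moved through any string of creators to the vacuum, so they vanish. Thus all the QCR hold on $\mathcal T/I$.

Since $I$ has no component of degree zero, (2.4) shows that $E$ kills $I$. Let $J:\mathcal H\to\mathcal T/I$ and $J':\mathcal T/I\to\mathcal H$ be induced by $\iota$ and $E$. In each degree $J$ is onto modulo $h$, hence onto. As $J'J=\Gamma$ is invertible, $J$ is bijective and $J'=\Gamma J^{-1}$. Therefore
$$\Gamma^{-1/2}\Gamma(X)\Gamma^{-1/2}=(J\Gamma^{-1/2})^{-1}\,X\,(J\Gamma^{-1/2}).\tag{4.6}$$
So $A_i^+,A^i$ satisfy the QCR on $\mathcal H$. They lie in $\mathcal A[[h]]$ by Proposition 1, and $\mathcal A$ acts faithfully, so they satisfy the QCR in $\mathcal A[[h]]$.

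(c) $\Rightarrow$ (a). The homomorphism $f$ is the identity modulo $h$, so it is onto by completeness. Any nonzero element of $\mathcal A_h$ is $h^kX$ with $X\notin h\mathcal A_h$, and its image $h^kf(X)$ is nonzero. Hence $f$ is an isomorphism and $\mathcal A_h$ is flat.

Suppose now that the QCR are covariant. Then $I$ is a $U_h\mathfrak g$-submodule, and (4.6) holds for $X\in U_h\mathfrak g$ as well. So $\sigma_h$ is a homomorphism. Each $D_n$ is a module map, and hence so are creation $V\otimes\mathcal T\to\mathcal T$ and annihilation $V^*\otimes\mathcal T\to\mathcal T$. This says that $x\triangleright X=x_{(1)}XS_h(x_{(2)})$ on $\mathcal T/I$ for the generators $X$, and therefore for all $X$. Conjugating as in (4.6) gives (4.2). $\square$

When there is a twist, one can return to the realization of the action used in [3, 4].

**Proposition 2.** *Let the QCR be flat and covariant, and let $U_h\mathfrak g$ have a twist $\mathcal F$. Put $\Gamma_{\mathcal F}=\bigoplus_nE\,\mathcal F_{[n]}\,\iota$ and $\Theta=\Gamma_{\mathcal F}^{-1}\Gamma^{1/2}$. Then $\Theta\in\mathcal A[[h]]$ and $\Theta\,\sigma_h(x)\,\Theta^{-1}=\sigma(x)$.*

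*If $\mathcal F$ is a cocycle and $R=(\rho\otimes\rho)(\mathcal F_{21}\mathcal F^{-1})$, then (b) holds with $K,K'$ the kernels of $1+T$, and*
$$\Theta A_i^+\Theta^{-1}=a_l^+\,\rho(\mathcal F^{-1(1)})^l_i\,\sigma(\mathcal F^{-1(2)}),\qquad\Theta A^i\Theta^{-1}=\rho(\mathcal F^{(1)})^i_l\,\sigma(\mathcal F^{(2)})\,a^l .\tag{4.7}$$

*Proof.* Lemma 1 and (3.4) give $\Gamma_{\mathcal F}\in\mathcal A[[h]]$. Let $J_{\mathcal F}\psi$ be the class of $\mathcal F_{[n]}\psi$ in $\mathcal T/I$. Then $J_{\mathcal F}=J\Gamma^{-1}\Gamma_{\mathcal F}$, so conjugation by $\Theta$ turns (4.6) into $J_{\mathcal F}^{-1}XJ_{\mathcal F}$. Since $\mathcal F_{[n]}$ intertwines $\Delta^{(n)}$ with $\Delta_h^{(n)}$, this equals $\sigma(x)$ for $X=x$.

For a cocycle, $T_k=\mathcal F_{[n]}\,\epsilon P_{k,k+1}\,\mathcal F_{[n]}^{-1}$, which gives (b). It also shows that the class of $\mathcal F_{[n]}\phi$ depends only on $\Sigma_n\phi$, and that $D_n\mathcal F_{[n]}\psi=n\mathcal F_{[n]}\psi$ for $\psi\in\mathcal H_n$. Now (2.5) yields (4.7). $\square$

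The operators (4.7) are those of the triangular theorem of [3].

*Remark 2.* Condition (4.1) is strictly weaker than the braid relation, even for covariant QCR. In the $U_hsl(N+1)$-covariant Weyl algebra of [5], take the index $0$ for which $\tilde A_0^+\tilde A^0$ occurs in only one relation. Replace its coefficient $q^2$ by any $p=1+O(h)$. The result is one of the flat multiparameter Weyl algebras of Maltsiniotis [16]. It is still $U_hsl(N)$-covariant, but $Y\neq0$ unless $p=q^2$.

## V. Quantum commutation relations: the irreducible case

Let $\mathfrak g=\bigoplus_s\mathfrak g_s$ be semisimple, with simple ideals $\mathfrak g_s$. Let $U_h\mathfrak g$ be the tensor product of Drinfel'd–Jimbo algebras with parameters $q_s=e^{c_sh}$, $c_s\in\mathbb C$, possibly twisted by a cocycle. By Drinfel'd's theorem [17], it has a twist $\mathcal F$ and the universal $R$-matrix
$$\mathcal R=\mathcal F_{21}e^{ht}\mathcal F^{-1},\qquad t=\sum_st_s .$$
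Here $t_s$ is $c_s$ times a Casimir tensor of $\mathfrak g_s$. The case $t=0$ is triangular. Changing the sign of some $t_s$ gives another universal $R$-matrix, and we make such changes freely.

Until Corollary 1, $V$ is irreducible, no $\mathfrak g_s$ acts trivially on it, and $t\ne0$.

### V.1 The first-order equations

Put $[\![X]\!]=[X_{12},X_{13}]+[X_{12},X_{23}]+[X_{13},X_{23}]$. This is unchanged when a constant is added to $X$.

For flat covariant QCR, $\mathcal F^{-1}T\mathcal F=\epsilon P(1+h\kappa+\dots)$ commutes with $\mathfrak g$. We have $\tau=\kappa+r$, where $r\in\Lambda^2\mathfrak g$ and $\mathcal R=1+h(t+r)+\dots$. For invariant $X$ the mixed terms in $[\![X+r]\!]$ cancel. Since $[\![t+r]\!]=0$, it follows that $[\![\tau]\!]=[\![\kappa]\!]-[\![t]\!]$. Moreover $Y=-\epsilon h^2P_{13}[\![\tau]\!]+O(h^3)$. So Theorem 1(b) implies
$$\Pi\kappa\Pi=0,\qquad Z\,\Pi_{12}=0=\Pi_{23}\,Z,\qquad Z:=[\![\kappa]\!]-[\![t]\!].\tag{5.1}$$
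We call any $\kappa\in\operatorname{End}_{\mathfrak g}(V\otimes V)$ satisfying (5.1) a *solution*.

Let $\lambda$ be the highest weight of $V$, $v$ a highest vector, and $v^*$ the dual weight covector. Let $e_\alpha,f_\alpha$ be the Chevalley generators and $(\,,)$ the form on weights defined by $t$. The *label* of a simple root $\alpha$ is $\langle\lambda,\alpha^\vee\rangle$, and $\alpha$ is *marked* if its label is positive. Put $l_\alpha=(\lambda,\alpha)$.

The *depth* of the weight $\lambda-\sum n_\alpha\alpha$ is the sum of the $n_\alpha$ over marked $\alpha$, and $V^{(k)}$ is the part of $V$ of depth $k$. The unmarked roots define a Levi subalgebra $\mathfrak l$. Let $\mathfrak n=\bigoplus_{k\ge1}\mathfrak n_k$ be the span of the root vectors that increase depth, $\mathfrak n_k$ increasing it by $k$.

A subdiagram of the Dynkin diagram defines a subalgebra, under which $v$ generates an irreducible module. We call this module a *face*. Its tensor powers are sums of weight spaces of $V^{\otimes n}$, and on them $t$ differs from its analogue for the subalgebra by a constant. Hence **a solution restricts to a solution on every face.**

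**Lemma 2.** *Let $\nu\ne\mu$ be weights such that $V_\nu=\mathbb Cu$ and $2\nu-\mu$ is not a weight. Let $c_\nu$ be the diagonal entry of a solution $\kappa$ at $u\otimes u$. Write the compression of $\kappa$ to $V_\mu\otimes u\oplus u\otimes V_\mu$ as*
$$y\otimes u\mapsto L'y\otimes u+u\otimes Cy,\qquad u\otimes y\mapsto By\otimes u+u\otimes Ly .$$
*Then:*

(i) *$L+L'=\epsilon(B+C)$.*

(ii) *$BC-[L',B]=B_tC_t$, where the blocks $B_t,C_t$ of $t$ vanish unless $\nu-\mu$ is a root.*

(iii) *If $\epsilon=1$, $\dim V_\mu=1$ and $\nu-\mu$ is not a root, then $C(C-c_\nu)=0$.*

*Proof.* Part (i) is $\Pi\kappa\Pi=0$.

Compress to the three summands of $V^{\otimes3}$ that have weight $\mu$ in position 1, 2 or 3, and weight $\nu$ elsewhere. In a product $\kappa_{ik}\kappa_{ij}$ with $j\ne k$, the intermediate weights in positions $j$ and $k$ lie in $\{\mu,\nu\}$. So does the third, because $2\nu-\mu$ is not a weight. Thus compression commutes with these products.

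Multiplying the resulting $3\times3$ block matrices, we find that $[\![\kappa]\!]$ has the blocks
$$(1,1)=0,\qquad(1,2)=BC-[L',B],$$
$$(3,1)=2c_\nu C-CL'-LC-C^2,\qquad(3,2)=[L,C]-CB .$$
The equation $Z\Pi_{12}=0$ says that the first column of $Z$ is $\epsilon$ times the second. The diagonal blocks of $t$ are scalars. The first row therefore gives (ii), and the third row together with (i) gives (iii). $\square$

For $\nu=\lambda$ the lemma applies to all $\mu\ne\lambda$. From now on, unless another pair of weights is named, $L$ and $L'$ denote the operators
$$L=(v^*\otimes1)\,\kappa\,(v\otimes1),\qquad L'=(1\otimes v^*)\,\kappa\,(1\otimes v)$$
on $V$, and $c=c_\lambda$. They commute with $\mathfrak l$. Since $v\otimes v^*$ generates the $\mathfrak g$-module $V\otimes V^*$, **$L$ determines $\kappa$.** For $t$, both operators act on $V_\mu$ by $(\lambda,\mu)$.

If an element of the Weyl group exchanges $\lambda$ and $\mu\neq\lambda$, invariance gives $L=L'$ and $B=C$ on the line $V_\mu$. Lemma 2 then yields
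$$L|_{V_\mu}=L'|_{V_\mu}=\begin{cases}\pm(\lambda,\lambda-\mu)&\text{if }\lambda-\mu\text{ is a root},\\0&\text{otherwise.}\end{cases}\tag{5.2}$$

**Lemma 3.** *Let $\alpha$ be marked. Put $(x,x')=(f_\alpha,e_\alpha)$ if $\epsilon=1$, and $(x,x')=(e_\alpha,f_\alpha)$ if $\epsilon=-1$. Then*
$$[L,[L,x]]=l_\alpha^2\,x,\qquad[L',[L',x']]=l_\alpha^2\,x' .\tag{5.3}$$

*Proof.* Let $\epsilon=1$ and $w=f_\alpha v\otimes v-v\otimes f_\alpha v$. In the first two factors, take the matrix element of
$$[\![\kappa]\!]=[\kappa_{12},\kappa_{13}+\kappa_{23}]+[\kappa_{13},\kappa_{23}]$$
between $v^*\otimes v^*$ and $w$. The operator $\kappa_{12}$ acts by scalars on both, since $w$ spans the highest vectors of its weight. The operator $\kappa_{13}+\kappa_{23}$ commutes with $P_{12}$, while $v^*\otimes v^*$ and $w$ have opposite symmetry. So the first commutator contributes zero.

By invariance $(v^*\otimes1)\kappa(f_\alpha v\otimes1)=[f_\alpha,L]$. Hence the second commutator contributes $2[L,[L,f_\alpha]]$. For $t$ the same computation gives $2l_\alpha^2f_\alpha$, and $Z\Pi_{12}=0$ proves the first identity.

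For $\epsilon=-1$ use the vector $v\otimes v$ and the covector $v^*e_\alpha\otimes v^*-v^*\otimes v^*e_\alpha$ instead. The identities for $L'$ follow in the same way from $\Pi_{23}Z=0$, using the last two factors. $\square$

We record two consequences.

* **Depth one.** On $f_\alpha v\otimes v\pm v\otimes f_\alpha v$ the eigenvalues of $\kappa$ are $c$ and, say, $c-2b_\alpha$. Thus $L=L'=c-b_\alpha$ on $V_{\lambda-\alpha}$, and (5.3) gives $b_\alpha=\pm l_\alpha$. The condition $\Pi\kappa\Pi=0$ gives $c=2b_\alpha$ in the Weyl case and $c=0$ in the Clifford case.

* **Step rule.** Suppose that $l_\alpha\neq0$ for all marked $\alpha$. Then $L$ and $L'$ are diagonalizable, and each of their eigenvalues at depth $k+1$ differs by some $\pm l_\alpha$ from one at depth $k$. Indeed, by (5.3), $f_\alpha$ maps the $\zeta$-eigenspace into the sum of the $(\zeta\pm l_\alpha)$-eigenspaces, and the unmarked generators preserve eigenspaces. Now generate $V$ from $v$. For an identity involving $e_\alpha$, argue on $V^*$.

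In the Weyl case all $b_\alpha$ are equal, and they are nonzero because $t\ne0$. Changing signs of the $t_s$ and rescaling $(\kappa,t)$, we assume there that $b_\alpha=l_\alpha=1$ for all marked $\alpha$, and $c=2$.

### V.2 Obstructions

Let $\langle\,,\rangle$ be a Hermitian product on $V$ invariant under the compact form. Let $V_\pm\subset V^{(2)}$ be spanned by the vectors $(ff'\pm f'f)v$ with $f,f'\in\mathfrak n_1$.

**Lemma 4.** *Suppose that $b_\alpha=b\ne0$ for all marked $\alpha$, and put $X=L-\epsilon b$ on $V^{(2)}$. Then $X^2=b^2$, and $\langle y',Xy\rangle=0$ for $y,y'\in V_{-\epsilon}$. If only one root is marked, then $V_{-\epsilon}=0$.*

*Proof.* On $V^{(1)}$ we have $L=\epsilon b$, so the step rule gives $X^2=b^2$.

The invariant operator $\kappa'=\kappa-b(P+\epsilon)$ vanishes in total depth at most one, and $\Pi\kappa'\Pi=0$. It therefore kills $f(v\otimes f'v)$ and $f'(fv\otimes v)$, that is,
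$$\kappa'(v\otimes ff'v)=-\kappa'(fv\otimes f'v)=\kappa'(f'fv\otimes v).\tag{5.4}$$
The same holds for the adjoint of $\kappa'$. For $y\in V_{-\epsilon}$ we get $\kappa'(v\otimes y)=\kappa'\Pi(v\otimes y)$, and likewise for the adjoint. Hence $\langle y',Xy\rangle$ is a matrix element of $\Pi\kappa'\Pi$ and vanishes.

If only one root is marked, $\mathfrak n_1$ is an irreducible $\mathfrak l$-module with one-dimensional weight spaces. Its tensor square is then multiplicity free, and so is the quotient $V^{(2)}$ of $\mathfrak n_1\otimes\mathfrak n_1\otimes\mathbb Cv$. Thus $X$ preserves $V_{-\epsilon}$ and vanishes on it. But $X$ is invertible. $\square$

**Lemma 5.** *Let $\epsilon=1$ and let $\mathfrak n$ be abelian. If $\kappa$ is a solution, then $V^{(3)}=0$ and $\kappa=t+2-(\lambda,\lambda)$.*

*Proof.* Modulo $\mathfrak n(V\otimes V)$ we have $fx\otimes y\equiv-x\otimes fy$ for $f\in\mathfrak n$. Since $V=S(\mathfrak n)v$, the flip acts on the depth $k$ part of the quotient by $(-1)^k$. Highest vectors inject into this quotient. So $P$ is a scalar on each isotypic component of $V\otimes V$, and it commutes with $\kappa$.

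By Lemma 2(i), $L=L'=B=C$ on every $V_\mu$ with $\mu\neq\lambda$. At depth at least two, $\lambda-\mu$ is not a root, and Lemma 2(ii) gives $L^2=0$. By the step rule $L$ is diagonalizable, with odd eigenvalues at odd depth. Hence $V^{(3)}=0$, and $L=2-k$ on $V^{(k)}$ for $k=0,1,2$. This is the operator $L$ of $t+2-(\lambda,\lambda)$. $\square$

**Lemma 6.** *Let $\mathfrak g$ be simple and not simply laced, and let some label equal 1. If there is a solution, then $V$ is the defining representation of $so(2n+1)$ or of $sp(2n)$.*

*Proof.* Let $\alpha$ have label 1. If $2\lambda$ is a root, $V$ is the defining representation of $sp(2n)$. Assume that it is not a root.

The Weyl group contains the involutions $-1$ and $-s_\alpha$, so (5.2) applies to $-\lambda$ and to $-\lambda+\alpha$. It gives $L=0$ on $V_{-\lambda}$, and then (5.3) gives $L=\pm l_\alpha$ on $V_{-\lambda+\alpha}$. By (5.2) again, $(\lambda,2\lambda-\alpha)=\pm(\lambda,\alpha)$. This forces $2(\lambda,\lambda)/(\alpha,\alpha)=1$.

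The left side is at least the diagonal entry of the inverse Cartan matrix at $\alpha$, with equality only if $\lambda$ is the fundamental weight $\omega_\alpha$. These entries are $1,2,\dots,n-1,n/2$ for $B_n$ and $C_n$, and they are at least 2 for $F_4$ and $G_2$. The claim follows, using $so(5)=sp(4)$ when $n=2$. $\square$

**Lemma 7.** *There is no solution in the following cases:*

(a) *$\epsilon=1$, $\mathfrak g=sl(3)$, with labels $(2,2)$;*

(b) *$\epsilon=\pm1$, $\mathfrak g=sl(N)$, $N\ge3$, with $V$ the adjoint representation.*

*Proof.* (a) Let $\alpha,\beta$ be the simple roots; in our normalization $(\alpha,\alpha)=(\beta,\beta)=1$. The vectors $y_\pm=(f_\alpha f_\beta\pm f_\beta f_\alpha)v$ form an orthogonal basis of $V_{\lambda-\alpha-\beta}$. By Lemma 4, $X^2=1$ and $\langle y_-,Xy_-\rangle=0$. So $X$ is traceless on this plane, and $\langle y_+,Xy_+\rangle=0$.

By (5.4) and its adjoint version, $\langle s,\kappa's\rangle=0$ for $s=f_\alpha v\otimes f_\beta v+f_\beta v\otimes f_\alpha v$. For the pair of weights $\nu=\lambda-\alpha$, $\mu=\lambda-\beta$, this says that the four entries in Lemma 2 add up to 4. By part (i), $B+C=2$.

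Lemma 5, applied to the two one-node faces, gives $c_\nu=c_\mu=1$. Lemma 2(iii), used in both orders, gives $B,C\in\{0,1\}$. Lemma 2(ii) gives $BC=0$. These statements contradict $B+C=2$.

(b) Normalize $l_\alpha=1$ for both marked roots. By the first fundamental theorem of invariant theory, the matrix element of $\kappa$ between $\xi\otimes\eta$ and $x\otimes y$ is
$$\begin{aligned}&k_1\mathrm{tr}(x\xi y\eta)+k_2\mathrm{tr}(x\eta y\xi)+k_3\mathrm{tr}(xy\eta\xi)+k_4\mathrm{tr}(yx\xi\eta)+k_5\mathrm{tr}(xy\xi\eta)+k_6\mathrm{tr}(yx\eta\xi)\\&\quad+k_7\,\mathrm{tr}(x\xi)\,\mathrm{tr}(y\eta)+k_8\,\mathrm{tr}(x\eta)\,\mathrm{tr}(y\xi)+k_9\,\mathrm{tr}(xy)\,\mathrm{tr}(\xi\eta).\end{aligned}$$
Since $\kappa=\kappa-\Pi\kappa\Pi$, the coefficients can be chosen so that
$$k_2=\epsilon k_1,\qquad k_8=\epsilon k_7,\qquad k_5+k_6=\epsilon(k_3+k_4),\qquad k_9=0\ \text{ if }\epsilon=-1 .$$
Take $v=E_{1N}$. Modulo the identity matrix,
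$$\begin{aligned}Ly={}&k_1E_{11}y+k_2yE_{NN}+k_3E_{NN}y+k_4yE_{11}+k_5y_{NN}E_{11}+k_6y_{11}E_{NN}\\&+k_7y+k_8y_{1N}E_{1N}+k_9y_{N1}E_{N1}.\end{aligned}$$
The operator $L'$ is obtained by exchanging $k_3\leftrightarrow k_4$ and $k_5\leftrightarrow k_6$.

Depth one gives $k_1+k_7,\ k_2+k_7\in\{\pm1\}$, both being 1 if $\epsilon=1$. Equation (5.2) at $E_{N1}$, followed by (5.3) between $E_{N1}$ and $E_{N2}$, gives
$$k_3+k_4+k_7+k_9=0,\qquad k_3+k_7,\ k_4+k_7\in\{\pm1\}.\tag{5.5}$$

We may take $k_7=k_8=0$, for the following reasons.

* If $\epsilon=-1$, depth one gives $k_7\in\{0,\pm1\}$, while (5.5) gives $k_7\in\{0,\pm2\}$.
* If $\epsilon=1$ and $N\ge4$, then $B=C=k_8$ at $E_{23}$, and Lemma 2(ii) applies.
* If $\epsilon=1$ and $N=3$, the sum of the six single traces equals the sum of the three double traces, by the Cayley–Hamilton identity. We subtract a multiple of this relation.

At $E_{N2}$ we now have $B=k_5$ and $C=k_6$, so $k_5k_6=0$.

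On the Cartan subalgebra, which has depth two, $L$ induces in the coordinates $(y_{11},y_{NN})$ the matrix
$$\begin{pmatrix}1-\frac1N&-\frac1N\\-\frac1N&1-\frac1N\end{pmatrix}\begin{pmatrix}k_1+k_4&k_5\\k_6&k_2+k_3\end{pmatrix}.$$
By the step rule its eigenvalues lie in $\{0,\pm2\}$. So its trace is even and its determinant lies in $\{0,\pm4\}$. The same is true for $L'$.

Let $\epsilon=1$. For $k_3+k_4=-2$ or $0$, the trace is $2/N$ or $2-2/N$. For $k_3=k_4=1$, the determinant is $4(1-2/N)$.

Let $\epsilon=-1$. Then $k_3=-k_4$ and $k_5=k_6=0$. For one of $L,L'$ the determinant is $-4(1-2/N)$.

Every case is a contradiction. $\square$

### V.3 The classification

**Theorem 2.** *Let $t\ne0$, and let $V$ be irreducible, with no $\mathfrak g_s$ acting trivially. Flat covariant QCR exist if and only if, up to an automorphism of $\mathfrak g$, the pair $(\mathfrak g,V)$ appears in the appropriate column of the following table.*

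| $\mathfrak g$ | Weyl case | Clifford case |
|---|---|---|
| $sl(N)$ | $\mathbb C^N$, $S^2\mathbb C^N$, $\Lambda^2\mathbb C^N$ | $\mathbb C^N$ |
| $so(N)$, $N\ge5$ | $\mathbb C^N$ | |
| $sp(2N)$, $N\ge2$ | | $\mathbb C^{2N}$ |
| $so(10)$ | $\mathbf{16}$ | |
| $E_6$ | $\mathbf{27}$ | |
| $sl(M)\oplus sl(N)$, $q_1=q_2^{\pm1}$ | $\mathbb C^M\otimes\mathbb C^N$ | $\mathbb C^M\otimes\mathbb C^N$ |

*In each case the signs of the $t_s$ can be chosen so that $t$ acts on $\Lambda_\epsilon$ by a scalar $\varkappa$. There are exactly two flat covariant systems of QCR, given by*
$$T=\epsilon\,\mathcal F\,P\,e^{\pm h(t-\varkappa)}\,\mathcal F^{-1}.\tag{5.6}$$

*Proof.* **Existence.** For simple $\mathfrak g$ in the table, $\Lambda_\epsilon$ is irreducible. In the last row choose the signs so that $t$ is, up to a constant, a multiple of $P_M+\epsilon P_N$, where $P_M,P_N$ are the flips of the two factors. This operator vanishes on $\Lambda_\epsilon$.

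The operators (5.6) are a scalar multiple of $P\mathcal R$ and its inverse. They are therefore covariant and have $Y=0$. Also $\ker(1+T)=\mathcal F\Lambda_\epsilon$, and similarly for the left kernel. Theorem 1 gives flatness.

For necessity, let $\kappa$ be a solution.

**Step 1: the labels.** In the Weyl case apply Lemma 5 to the faces given by one marked node, or by two non-adjacent marked nodes. All labels are at most 2, and two non-adjacent marked nodes both have label 1.

In the Clifford case let $\alpha,\beta$ be non-adjacent marked nodes. The weight space $2\lambda-\alpha-\beta$ of $V\otimes V$ has dimension four. It is spanned by two symmetric eigenvectors of $\kappa$ with eigenvalue 0 and two antisymmetric ones with eigenvalues $-2b_\alpha$ and $-2b_\beta$. Hence $B=C=-L=(b_\alpha+b_\beta)/2$ on $V_{\lambda-\alpha-\beta}$, and Lemma 2(ii) gives
$$b_\alpha+b_\beta=0 .\tag{5.7}$$
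Since $t\neq0$, it follows that all $t_s$ are nonzero and that $\mathfrak g$ has at most two simple ideals. Lemma 4 on a one-node face gives $f_\alpha^2v=0$, so every nonzero label is 1.

**Step 2: each simple ideal has only one marked node.** Otherwise take the face given by a shortest path between two marked nodes.

If the path has a multiple edge, its ends have different lengths. One of them has label 1: in the Weyl case the two labels are different, because $l_\alpha=l_\beta$, and they are at most 2. This contradicts Lemma 6.

If the path is simply laced, the two labels are equal. By Step 1 they can be 2 only in the Weyl case with a two-node path. This contradicts Lemma 7.

**Step 3: the Weyl list.** Lemma 4, applied to each ideal, gives $\mathfrak n_2v=V_-=0$. So $\mathfrak n$ is abelian, and by Lemma 5 the lowest weight has depth at most two. This depth is the sum, over the ideals, of the label times the following number:

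| marked node | number |
|---|---|
| $\omega_j$ of $sl(N)$ | $\min(j,N-j)$ |
| vector node of $so(N)$ | $2$ |
| $\omega_n$ of $sp(2n)$ | $n$ |
| half-spin node of $so(2n)$ | $\lfloor n/2\rfloor$ |
| minuscule node of $E_6$, $E_7$ | $2$, $3$ |

These are all the nodes with abelian $\mathfrak n$. Depth at most two leaves precisely the Weyl column. The condition $q_1=q_2^{\pm1}$ expresses $b_\alpha=b_\beta$. Lemma 5 also shows that $\kappa=\pm(t-\varkappa)$, with $t$ as in the statement.

**Step 4: the Clifford list.** Lemma 4 excludes the vector representation of $so(N)$, $N\ge5$, as a face, since there $V_+=V^{(2)}\ne0$. A simply laced diagram contains such a face unless it is of type $A$ with an end node marked. Together with Lemma 6, this leaves on each ideal the defining representation of $sl(N)$ or $sp(2N)$, up to duality.

If there are two ideals, (5.7) gives $l_\alpha=\pm l_\beta$. A face $sp(2N)\oplus sl(2)$ with $N\ge2$ is then impossible. Its lowest weight has depth three, so the step rule makes $L$ nonzero there, whereas (5.2) makes it zero. This leaves the Clifford column.

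In these cases $V^{(3)}=0$, and one $b_\alpha=\pm l_\alpha$ determines $L$. At depth two, $L=0$ for the product, by Step 1. For $sp(2N)$ it equals $-2b_\alpha$, by (5.2) and the step rule. So again $\kappa=\pm(t-\varkappa)$.

**Step 5: uniqueness to all orders.** In the listed cases $S^2V$ and $\Lambda^2V$ have no common constituent. Hence $K=\mathcal F\Lambda_\epsilon$ for all flat covariant QCR, and $K'$ is likewise fixed.

Suppose that two systems have the same $\kappa$, and that their matrices $R$ first differ by $h^m\delta$, with $m\ge2$. Then $\delta$ is invariant and vanishes on $\Lambda_\epsilon$. Subtracting their equations (4.1) at order $h^{m+1}$ shows that $\kappa+\eta\delta$ solves (5.1) over $\mathbb C[\eta]/(\eta^2)$. The proof of Lemma 3 is valid over this ring.

Let $L_\delta=(v^*\otimes1)\delta(v\otimes1)$. On $V_\mu$ the operator $L$ is $\pm(\lambda,\mu)$ plus a constant. So the coefficient of $\eta$ in (5.3) reads $2l_\alpha[L_\delta,x]=0$. Thus $L_\delta$ preserves weights and commutes with all $f_\alpha$, or with all $e_\alpha$, and is a scalar. Then $\delta$ is a scalar, and so $\delta=0$. $\square$

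In particular, the quantum groups $G_2$, $F_4$, $E_7$ and $E_8$ admit no flat covariant QCR in any nontrivial irreducible representation.

Now let $V=\bigoplus_jV_j$ be any finite-dimensional representation, with the $V_j$ irreducible. We say that QCR *conserve species* if $T$ preserves $V_j\otimes V_k+V_k\otimes V_j$ for all $j,k$.

**Corollary 1.** *Flat covariant QCR conserving species exist if and only if, for each $j$, either $t$ acts by zero on $V_j\otimes V_j$, or $V_j$ is listed in Theorem 2 for the sum of the ideals acting nontrivially on it.*

*Proof.* The operator $\kappa$ restricts to a solution on each $V_j\otimes V_j$, so Steps 1–4 give necessity.

Conversely, use the braided chain construction of [8]. On $V_j\otimes V_j$ take (5.6), or $\epsilon P\mathcal R$ if $t$ acts by zero. On $V_j\otimes V_k$ with $j<k$ take $\epsilon P\mathcal R$, and on $V_k\otimes V_j$ take its inverse. Naturality of the braiding gives $Y=0$. Since $T^2=1$ on the mixed summands, the kernels of $1+T$ have the required rank. Theorem 1 applies. $\square$

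*Remark 3.* Conservation of species cannot be dropped from the corollary. The coproduct embeds $U_hsl(N)$ as a Hopf subalgebra of a cocycle twist of its tensor square [18]. So the last row of the table gives covariant QCR on $\mathbb C^N\otimes\mathbb C^{N*}$, which is the adjoint plus the trivial representation. We have not determined all reducible $V$ that admit QCR mixing the species.

## VI. Representation theory

Let $\bar h=h$, and let the basis $e_i$ be orthonormal. Give $\mathcal H_n$ the Fock product $n!\,\langle\,,\rangle$, so that $(a^i)^\star=a_i^+$.

**Proposition 3.** *If the QCR are flat and $T$ is Hermitian, then $(A^i)^\star=A_i^+$. If moreover they are covariant under a Hopf $*$-algebra $U_h\mathfrak g$, and $\tilde\rho$ is a $*$-representation, then $\sigma_h$ is a $*$-homomorphism.*

*Proof.* The Wick algebra has the involution $(\tilde A^i)^\star=\tilde A_i^+$. By (2.4), the forms $\langle\phi,M_n\psi\rangle$ on $\mathcal T$ are Hermitian and make $\tilde A^i$ adjoint to $\tilde A_i^+$. In the covariant case $M_n$ is a module map, so these forms also make $x^*$ adjoint to $x$. With respect to them, $E$ is the adjoint of $\iota$. Hence $\Gamma(X)^\star=\Gamma(X^\star)$ and $\Gamma^\star=\Gamma$, and the claim follows from (3.6). $\square$

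The construction also makes sense for numerical $h$. Let $T(h)$ be holomorphic on a connected open set containing 0, with a Taylor series that defines flat QCR. On each $\mathcal H_n$, the operators $\Gamma$, $\Gamma(\tilde A_i^+)$ and $\Gamma(\tilde A^i)$ are polynomials in the entries of $T$, and $\det\Gamma|_{\mathcal H_n}$ equals 1 at $h=0$. Outside a countable set of values of $h$, the operators $\Gamma^{-1}\Gamma(\tilde A_i^+)$ and $\Gamma^{-1}\Gamma(\tilde A^i)$ are therefore defined on all of $\mathcal H$. By (4.6) and analytic continuation they satisfy the QCR, with $K$ and $K'$ continued in $h$.

Wherever $T(h)$ is Hermitian and $\Gamma$ is positive definite, (3.6) thus gives a $*$-representation on the ordinary Bose or Fermi Fock space. The interpretation of deformed generators as composite operators, proposed in [3], then applies whether or not the QCR come from a twist or satisfy the braid relation.

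## References

1. T. L. Curtright and C. K. Zachos, Phys. Lett. B **243** (1990) 237.
2. M. Pillin, Commun. Math. Phys. **180** (1996) 23.
3. G. Fiore, *Deforming maps for Lie group covariant creation and annihilation operators*, q-alg/9610005.
4. G. Fiore, *Drinfel'd twist and q-deforming maps for Lie group covariant Heisenberg algebras*, q-alg/9708017.
5. W. Pusz and S. L. Woronowicz, Rep. Math. Phys. **27** (1989) 231; W. Pusz, ibid., 349.
6. J. Wess and B. Zumino, Nucl. Phys. B (Proc. Suppl.) **18B** (1990) 302.
7. U. Carow-Watamura, M. Schlieker and S. Watamura, Z. Phys. C **49** (1991) 439.
8. G. Fiore, *Braided chains of q-deformed Heisenberg algebras*, J. Phys. A **31** (1998) 5289.
9. C. Quesne, Phys. Lett. B **298** (1993) 344; **322** (1994) 344.
10. S. Sinel'shchikov and L. Vaksman, *On q-analogues of bounded symmetric domains and Dolbeault complexes*, q-alg/9703005; L. Vaksman (ed.), math/0109198.
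11. S. Zwicknagl, *R-matrix Poisson algebras and their deformations*, arXiv:0706.0351.
12. J. Donin, *Double quantization on coadjoint representations of simple Lie groups and its orbits*, math/9909160.
13. M. Matassa, *On PBW-deformations of braided exterior algebras*, arXiv:1710.05689.
14. P. E. T. Jørgensen, L. M. Schmitt and R. F. Werner, *Positive representations of general commutation relations allowing Wick ordering*, funct-an/9312004.
15. S. Meljanac and M. Mileković, *Unified view of multimode algebras with Fock-like representations*, q-alg/9510005; S. Meljanac, M. Mileković and M. Stojić, math-ph/0201061.
16. G. Maltsiniotis, Commun. Math. Phys. **151** (1993) 275.
17. V. G. Drinfel'd, *Quasi-Hopf algebras*, Leningrad Math. J. **1** (1990) 1419.
18. N. Yu. Reshetikhin and M. A. Semenov-Tian-Shansky, J. Geom. Phys. **5** (1988) 533.
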